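\documentclass[12pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\x}{\times}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\boxplus}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\DB}{\mathsf{DBun}_{\mathcal D}(\X)}

\title{Vertical coordinates and the fibration\\ of differential bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett and Cruttwell proved that the display differential bundles of a display tangent category form a tangent fibration, and that its fibres have coherent differential structure and are Cartesian differential categories. We give a short proof of this theorem from the definitions.

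The proof rests on one formula for the doubly vertical vectors of a differential bundle. It shows that the vertical lift inserts two zero coordinates and that the canonical flip exchanges two coordinates. All the structure of the fibres can then be read off directly, without differential objects, slice tangent categories, or the general theory of tangent fibrations.
\end{abstract}

\tableofcontents

\section{Introduction}

Tangent categories \cite{rosicky,CC14} axiomatize the tangent bundle of a manifold, while Cartesian differential categories \cite{BCS} axiomatize calculus on vector spaces. Classically the two meet in vector bundles: a smooth map between vector bundles over one base can be differentiated along the fibres. In \cite{CC18}, Cockett and Cruttwell introduced differential bundles as the abstract counterpart of vector bundles and showed that the same is true of them. Their main result, Theorem 5.14 taken together with Theorem 3.14, says that display differential bundles form a differential tangent fibration, and that each fibre is a Cartesian differential category. We reprove it here, with the same hypotheses and conclusions, as Theorem \ref{main}.

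The original proof makes several translations. It first shows that the fibres of any tangent fibration are tangent categories, and applies this to obtain slice tangent categories. Differential bundles are then identified with differential bundles over the final object of a slice, and these in turn with differential objects \cite[5.3, 5.7, 5.12, 3.4]{CC18}. The last step replaces the lift $\lambda:E\to TE$ by a projection $\hat p$ in the opposite direction. The identity $cT(\hat p)\hat p=T(\hat p)\hat p$ then takes a calculation of over twenty steps, and each of the two second-order axioms for the derivative needs a further comparison of four projections \cite[3.6, 3.14, 3.15]{CC18}. Later work has simplified the description of differential bundles \cite{macadam,ching} and the handling of pullbacks \cite{CL}, and has developed tangent fibrations and differential objects in greater generality \cite{L23,L26}. As far as we know, the route to this theorem has remained the one through slices and differential objects.

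Our proof keeps the lift and computes in the original tangent category. By the definition of a differential bundle, a vertical vector has a unique expression $[a,x]=a\lambda+x0$. Using this twice gives four coordinates for a doubly vertical vector, and expanding the sums gives
\[
[a,b,d,x]=[a,x]\ell+b\lambda T(0)+d\lambda 0_T .
\]
Setting $b$ and $d$ to zero computes the vertical lift $\ell$. The flip $c$ fixes the first term and exchanges $T(0)$ with $0_T$, so it exchanges $b$ with $d$. These two observations replace the second-order calculations above. They also identify the vertical tangent structure with maps that merely rearrange, add and insert coordinates, for which coherence can be seen by inspection.

Several ingredients are borrowed. The map $(a,x)\mapsto[a,x]$ and the proof of Lemma \ref{Tbundle} come from \cite{CC18}. Lemma \ref{pullback} is a display version of Ching's construction of limits of differential bundles \cite{ching}; for Whitney sums see also \cite{LW}. The closest work to Section \ref{coordinates} is the description of differential objects \cite{BBC} and differential bundles \cite{schwarz} as tangent functors out of the category of finitely generated free commutative monoids, which expresses the same compatibility between coordinates and tangent structure. That the axioms for a derivative are naturality conditions is known from \cite{CC14,lemay,EW}, and the notation of nilpotent variables comes from \cite{kock,leung}. Our contribution is to obtain the compatibility from the formula above and to deduce the theorem directly from it. No result of these papers is assumed in the proofs.

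\medskip
\noindent\textbf{Organization}

\medskip
Section \ref{basic} recalls the definitions and proves the formula. Section \ref{structure} derives the differential structure on bundles over a fixed base. Both sections apply to any tangent category. Display maps enter in Section \ref{display}, where they supply the bundles that we need, and Section \ref{fibrations} completes the proof.

\section{Tangent categories and differential bundles}\label{basic}

Composition is diagrammatic: $fg$ means first $f$ and then $g$. An \emph{element} $x\in E$ is a map $x:X\to E$ with arbitrary domain, so that $xf$ is the value of $f$ at $x$. Elements of a pullback are written as tuples.

\subsection{Tangent categories}

An \textbf{additive bundle} is a map $q:E\to M$, having finite pullback powers $E_n$, with a commutative monoid structure $\sigma:E_2\to E$, $\zeta:M\to E$ over $M$. A \textbf{morphism} $(g,h):q\to q'$ is a commutative square $gq'=qh$. It is \textbf{additive} if it preserves sums and zeros. Since $h=\zeta gq'$, we often mention only $g$.

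\begin{definition}
A \textbf{tangent category} is a category $\X$ with an endofunctor $T$ and natural transformations
\[
p:T\to 1,\quad 0:1\to T,\quad \tp:T_2\to T,\quad \ell:T\to T^2,\quad c:T^2\to T^2
\]
satisfying the following conditions.
\begin{enumerate}[\bf {[T.}1{]}]
\item Each $(p_M,\tp_M,0_M)$ is an additive bundle, and its pullback powers $T_nM$ are preserved by all powers of $T$.
\item $(\ell,0):p\to T(p)$ and $(c,1):T(p)\to p_T$ are additive morphisms.
\item $cc=1$, $\ell c=\ell$, $\ell T(\ell)=\ell\ell_T$, $T(c)c_TT(c)=c_TT(c)c_T$, and $\ell_TT(c)c_T=cT(\ell)$.
\item $v=\pair{\pi_0\ell,\pi_10_T}T(\tp)$ exhibits $T_2M\to M$ as a pullback of $T(p_M)$ along $0_M$, preserved by all powers of $T$.
\end{enumerate}
It is \textbf{Cartesian} if $\X$ has finite products and $T$ preserves them.
\end{definition}

From [T.2] and $cc=1$ we have
\begin{equation}\label{zeros}
0\ell=0T(0),\qquad T(0)c=0_T,\qquad 0_Tc=T(0),\qquad cT(p)=p_T .
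\end{equation}

The pullback powers of every additive bundle $q:E\to M$ considered below are preserved by all $T^n$. Hence $T^n(q)$ is an additive bundle under $T^n(\sigma)$ and $T^n(\zeta)$, and $T^n$ preserves additive morphisms. \emph{For every $n\geq0$ we write $+$ and $o$ for this sum and zero on $T^nE$.} The symbol $\tp$ is kept for the sum of tangent vectors at a point.

Every natural transformation $\theta:T^m\to T^n$ satisfies
\begin{equation}\label{natural}
(u+w)\theta_E=u\theta_E+w\theta_E,\qquad o\,\theta_E=o ,
\end{equation}
by naturality at $q,\pi_0,\pi_1,\sigma$ and $\zeta$. In particular $p$, $0$, $T(0)$, $0_T$, $\ell$ and $c$ all distribute over $+$.

\subsection{Differential bundles}

\begin{definition}
A \textbf{differential bundle} is an additive bundle $q:E\to M$, with pullback powers preserved by all powers of $T$, and a \textbf{lift} $\lambda:E\to TE$ satisfying the following conditions.
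\begin{enumerate}[\bf {[DB.}1{]}]
\item $(\lambda,0):q\to T(q)$ is an additive morphism.
\item $(\lambda,\zeta):q\to p_E$ is an additive morphism.
\item $\lambda\ell=\lambda T(\lambda)$.
\item The map $\mu:E_2\to TE$ which sends $(a,x)$ to
\[
[a,x]:=a\lambda+x0
\]
exhibits $E_2\to M$ as a pullback of $T(q)$ along $0_M$, preserved by all powers of $T$.
\end{enumerate}
A morphism of differential bundles is any commutative square $(g,h)$. It is \textbf{linear} if $g\lambda'=\lambda T(g)$.
\end{definition}

We name a bundle by its total object. In terms of elements, the pullback in [DB.4] says that each $u\in TE$ with $uT(q)=m0$ equals $[a,x]$ for unique $a,x\in E$ over $m$. Such a $u$ is called \textbf{vertical}. The maps $\mu$ and $T(\mu)$ are monic, being pullbacks of the split monics $0_M$ and $T(0_M)$.

A \textbf{Whitney sum} $E\x F$ of differential bundles over $M$ is a differential bundle carried by a pullback $E\x_MF$, preserved by all powers of $T$, whose sum, zero and lift are computed componentwise. Its existence for display bundles is shown in Section \ref{display}.

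\begin{example}\label{linearmaps}
The identity of $M$, with lift $0_M$, is the \textbf{trivial} differential bundle $1_M$. The three equations
\[
\lambda T(q)=q0,\qquad \zeta\lambda=0T(\zeta),\qquad (a+b)\lambda=a\lambda+b\lambda
\]
of [DB.1] say that $q:E\to1_M$, $\zeta:1_M\to E$ and $\sigma:E\x E\to E$ are linear. These maps are also additive. By a \textbf{coordinate map} we mean a map built from these, identities, and projections of Whitney sums, using composition and pairing. Every coordinate map is therefore additive and linear.
\end{example}

\subsection{Coordinates for vertical vectors}\label{coordinates}

Let $E$ be a differential bundle over $M$, and let $a,b,d,x\in E$ lie over the same element of $M$.

\begin{lemma}\label{first}
\begin{enumerate}[(i)]
\item $[a,x]p=x$, $[o,x]=x0$, and $[a,x]\tp[b,x]=[a+b,x]$.
\item If $g$ is additive and linear, then $[a,x]T(g)=[ag,xg]$.
\end{enumerate}
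\end{lemma}

\begin{proof}
By \eqref{natural} and [DB.2], $[a,x]p=a\lambda p+x0p=o+x$. The second equation holds because $o\lambda=o$. For the third, the elements $(a\lambda,x0)$ and $(b\lambda,x0)$ of $T(E_2)$ are tangent at the same point $(o,x)$. Naturality of $\tp$ at $\sigma,\pi_0,\pi_1$, followed by [DB.2], gives
\[
(a\lambda+x0)\tp(b\lambda+x0)=(a\lambda\tp b\lambda)+(x0\tp x0)=(a+b)\lambda+x0 .
\]
Finally, $[a,x]T(g)=a\lambda T(g)+x0T(g)=ag\lambda'+xg0$.
\end{proof}

Now suppose that the Whitney sum $E\x E$ exists. Let $\nu$ be the monic $\mu_{E\x E}T(\mu_E)$, and write its values as
\[
[a,b,d,x]:=[(a,b),(d,x)]\,T(\mu)\ \in\ T^2E .
\]
The following is the central calculation of the paper.

\begin{proposition}\label{second}
We have
\begin{equation}\label{formula}
[a,b,d,x]=[a,x]\ell+b\lambda T(0)+d\lambda0_T .
\end{equation}
Consequently $[a,x]\ell=[a,o,o,x]$ and $[a,b,d,x]c=[a,d,b,x]$.
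\end{proposition}

\begin{proof}
By Lemma \ref{first}(ii), the components of $[(a,b),(d,x)]$ in $T(E_2)=TE\x_{TM}TE$ are $[a,d]$ and $[b,x]$. Applying $T$ to the definition of $\mu$ gives $(u,w)T(\mu)=uT(\lambda)+wT(0)$. As $T(\lambda)$ and $T(0)$ are additive,
\begin{align*}
[a,b,d,x]&=[a,d]T(\lambda)+[b,x]T(0)\\
&=a\lambda T(\lambda)+d0T(\lambda)+b\lambda T(0)+x0T(0)\\
&=a\lambda\ell+d\lambda0_T+b\lambda T(0)+x0\ell .
\end{align*}
The last step uses [DB.3], naturality of $0$, and \eqref{zeros}. By \eqref{natural} the outer terms add up to $[a,x]\ell$, which proves \eqref{formula}. Taking $b=d=o$ gives the first consequence. For the second, apply $c$ to each term of \eqref{formula}: it fixes $\ell$ and exchanges $T(0)$ with $0_T$.
\end{proof}

\section{Differential structure over a fixed base}\label{structure}

Fix an object $M$ of a tangent category, and a collection of differential bundles over $M$ which contains $1_M$ and a Whitney sum of any two of its members. Let $\A$ be the category with these objects and with \emph{all} maps over $M$ as morphisms. Its final object is $1_M$ and its products are the Whitney sums. We shall transfer the tangent structure to $\A$ along $\mu$.

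\subsection{The derivative}

Let $f:E\to F$ be a map of $\A$. The vector $[a,x]T(f)$ is vertical and is tangent at $xf$. By [DB.4] and Lemma \ref{first}(i), there is thus a unique map $D[f]:E\x E\to F$ of $\A$ such that
\[
[a,x]T(f)=[\,(a,x)D[f],\ xf\,].
\]
Put $VE=E\x E$ and $V(f)=\pair{D[f],\pi_1f}$. Then
\begin{equation}\label{munatural}
V(f)\mu=\mu T(f),\qquad\text{and hence}\qquad V^2(f)\nu=\nu T^2(f).
\end{equation}
Since $\mu$ is monic, $V$ is a functor. Lemma \ref{first}(ii) says that
\begin{equation}\label{Vlinear}
V(g)=g\x g\quad\text{for every coordinate map }g .
\end{equation}
In particular $V$ preserves finite products. Define coordinate maps
\begin{gather*}
(a,x)\bar p=x,\qquad x\bar0=(o,x),\qquad (a,x)\mathbin{\bar\tp}(b,x)=(a+b,x),\\
(a,x)\bar\ell=(a,o,o,x),\qquad (a,b,d,x)\bar c=(a,d,b,x).
\end{gather*}
Here the $n$th pullback power of $\bar p$ is $V_nE=E^n\x E$, and $\bar\tp$ has domain $V_2E$. In this notation, Lemma \ref{first}(i) and Proposition \ref{second} read
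\begin{equation}\label{restrict}
\bar p=\mu p,\qquad \bar0\mu=0,\qquad {\bar\tp}\,\mu=\pair{\pi_0\mu,\pi_1\mu}{\tp},\qquad
\bar\ell\nu=\mu\ell,\qquad \bar c\nu=\nu c .
\end{equation}

\begin{lemma}\label{naturality}
The maps $\bar p,\bar0,\bar\tp,\bar\ell,\bar c$ are natural with respect to all maps of $\A$.
\end{lemma}

\begin{proof}
By \eqref{munatural} and \eqref{restrict}, they are the restrictions of natural transformations along the natural monics $\mu$ and $\nu$. For instance,
\[
\bar\ell\,V^2(f)\,\nu=\mu\,\ell\,T^2(f)=\mu\,T(f)\,\ell=V(f)\,\bar\ell\,\nu ,
\]
and $\nu$ may be cancelled.
\end{proof}

\subsection{Cartesian differential structure}

A category with finite products is \textbf{Cartesian left additive} if its homsets are commutative monoids, precomposition preserves sums and zeros, and sums and zeros of maps into a product are computed componentwise. This holds in $\A$, using the sum and zero of the codomain. Such a category is a \textbf{Cartesian differential category} when each $f:E\to F$ is assigned a map $D[f]:E\x E\to F$ subject to the following axioms, which we take in the form used in \cite{CC14,CC18}.
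\begin{enumerate}[\bf {[CD.}1{]}]
\item $D[f+g]=D[f]+D[g]$ and $D[o]=o$.
\item $(a+b,x)D[f]=(a,x)D[f]+(b,x)D[f]$ and $(o,x)D[f]=o$.
\item $D[1]=\pi_0$ and $D[\pi_i]=\pi_0\pi_i$.
\item $D[\pair{f,g}]=\pair{D[f],D[g]}$.
\item $D[fg]=\pair{D[f],\pi_1f}D[g]$.
\item $(a,o,o,x)D[D[f]]=(a,x)D[f]$.
\item $(a,b,d,x)D[D[f]]=(a,d,b,x)D[D[f]]$.
\end{enumerate}

\begin{theorem}\label{cdc}
The derivative $D$ makes $\A$ a Cartesian differential category.
\end{theorem}

\begin{proof}
Functoriality of $V$ gives [CD.5]. For a coordinate map $g$, equation \eqref{Vlinear} gives $D[g]=\pi_0g$, which includes [CD.3]. By [CD.5] it also gives $D[fg]=D[f]g$. Taking $g=\pi_i$ yields [CD.4], and then taking $g=\sigma$ and $g=\zeta$ yields [CD.1].

The first coordinate of $V(f)$ is $D[f]$, and by [CD.4] that of $V^2(f)$ is $D[D[f]]$. So the first coordinates of the naturality equations for $\bar\tp$ and $\bar0$ are [CD.2], and those for $\bar\ell$ and $\bar c$ are [CD.6] and [CD.7].
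\end{proof}

\subsection{Coherence}

\begin{definition}
\textbf{Coherent differential structure} on a Cartesian tangent category assigns to each object $A$ a structure $(\sigma_A,\zeta_A,\lambda_A)$ of differential bundle over the final object, in such a way that:
\begin{enumerate}[\bf {[CDS.}1{]}]
\item the structure on $A\x B$ is the componentwise one;
\item the structure on $TA$ is $(T(\sigma_A),T(\zeta_A),T(\lambda_A)c)$.
\end{enumerate}
The isomorphisms $T(A\x B)\cong TA\x TB$ and $T1\cong1$ are left implicit.
\end{definition}

\begin{theorem}\label{coherent}
$(V,\bar p,\bar0,\bar\tp,\bar\ell,\bar c)$ makes $\A$ a Cartesian tangent category. It has coherent differential structure, given on each object by its own $\sigma$ and $\zeta$ and by the lift $a\bar\lambda=(a,o)$.
\end{theorem}

\begin{proof}
We already have naturality and the preservation of products. The remaining conditions concern only coordinate maps, on which $V$ is given by \eqref{Vlinear}.

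For [T.1], $\bar p$ is an additive bundle because $E$ is a commutative monoid in $\A$. On a quadruple $(a,b,d,x)$, the bundle $V(\bar p)$ projects to $(b,x)$ and adds in the coordinates $(a,d)$, while $\bar p_V$ projects to $(d,x)$ and adds in $(a,b)$. This gives [T.2]. It also shows that $v$ sends $((a,x),(d,x))$ to $(a,o,d,x)$, which gives the pullback in [T.4]. The pullbacks in [T.1] and [T.4] are pullbacks of product projections, so all powers of $V$ preserve them.

For [T.3], write $(a,x)$ as $a\e+x$. Iterating, an element of $V^nE$ becomes a formal polynomial with coefficients in $E$, of degree at most one in each of $\e_1,\dots,\e_n$, where $\e_1$ belongs to the innermost $V$. Then $\bar\ell$ substitutes $\e_1\e_2$ for $\e$, and $\bar c$ exchanges $\e_1$ and $\e_2$. In the five equations of [T.3], both sides are respectively
\[
1,\qquad \e\mapsto\e_1\e_2,\qquad \e\mapsto\e_1\e_2\e_3,\qquad
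\e_1\leftrightarrow\e_3,\qquad (\e_1,\e_2)\mapsto(\e_3,\e_1\e_2).
\]

We turn to the differential structure. The sum $V(\sigma)$ and zero $V(\zeta)$ on $VE$ are the componentwise ones. Thus $a\mapsto(a,o)$ satisfies [DB.1] and [DB.2], and both sides of [DB.3] send $a$ to $(a,o,o,o)$. The map in [DB.4] sends $(a,x)$ to $(a,o)+(o,x)$, so is the identity; as $V(1_M)$ is final, [DB.4] follows. Condition [CDS.1] holds because Whitney sums have componentwise sum and zero. For [CDS.2] only the lift is left to compare:
\[
(a,b)V(\bar\lambda_E)\bar c=(a,o,b,o)\bar c=(a,b,o,o)=(a,b)\bar\lambda_{VE}.\qedhere
\]
\end{proof}

We also recover \cite[Theorem 3.14]{CC18}, although we shall not need it.

\begin{corollary}
A Cartesian tangent category with coherent differential structure is a Cartesian differential category, with $D[f]=\mu T(f)\mu^{-1}\pi_0$.
\end{corollary}

\begin{proof}
By [CDS.1] the assigned bundles over $M=1$ are closed under Whitney sums, and $\A$ is the given category. Each $\mu$ is invertible because $0_1$ is. Apply Theorem \ref{cdc}.
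\end{proof}

\section{Display systems and constructions of bundles}\label{display}

It remains to construct bundles: Whitney sums for the fibres, pullbacks for the fibration, and the bundles $T_nE$ for the tangent structure on the total category.

\subsection{Display systems}

A \textbf{display tangent category} \cite[Definitions 4.1, 4.3, 4.9, 4.10]{CC18} is a tangent category with a class of finite wide pullbacks, called \textbf{transverse}, and a class of maps, called \textbf{display}. We use the following parts of the definition.
\begin{enumerate}[\bf {[D.}1{]}]
\item $T$ preserves display maps and transverse pullbacks. The pullback squares $T_{n+1}M=T_nM\x_MTM$ are transverse.
\item Isomorphisms are display. The pullback of a display map along any map exists, is transverse, and gives a display map.
\item If a natural transformation between transverse squares is display at the three vertices other than the apex, then it is display at the apex.
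\end{enumerate}
The square in [D.1] is the restriction of the transverse cube defining $T_{n+1}M$ along $(i,j)\mapsto(i,\dots,i,j)$.

A \textbf{display differential bundle} is a differential bundle whose projection $q$ is display. For a display map $q$, the pullback powers of $q$ and all pullbacks of $T(q)$ exist, are transverse, and so are preserved by all powers of $T$. (A cube is transverse when its square faces are.) The transversality requirements of \cite[Definition 4.21]{CC18}, and the preservation requirements in our definition, therefore need no checking below.

\subsection{Two constructions}

\begin{lemma}\label{Tbundle}
If $E$ is a display differential bundle, then so is $T(q):TE\to TM$, with lift $\lambda'=T(\lambda)c$. The morphism $p:TE\to E$ is additive and linear.
\end{lemma}

\begin{proof}
The map $T(q)$ is display by [D.1]. For [DB.1], apply $T$ to $(\lambda,0)$ and compose with $(c,c):T^2(q)\to T^2(q)$, which is additive by \eqref{natural}. For [DB.2], apply $T$ to $(\lambda,\zeta)$ and compose with $(c,1):T(p_E)\to p_{TE}$. For [DB.3], naturality of $c$ and the last equation of [T.3] give
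\[
\lambda'T(\lambda')=T(\lambda T(\lambda))c_TT(c)=T(\lambda)T(\ell)c_TT(c)=T(\lambda)c\,\ell_T=\lambda'\ell_T .
\]
Next, $u\lambda'+w0_T=(uT(\lambda)+wT(0))c$, that is, $\mu_{TE}=T(\mu_E)c$. The square in [DB.4] for $TE$ is thus $T$ of the square for $E$ followed by the isomorphism $(c,c)$, and so is a pullback. Finally, $p$ is additive by \eqref{natural}, and $\lambda'T(p)=T(\lambda)p_T=p\lambda$.
\end{proof}

\begin{lemma}\label{pullback}
Let $A\to C\leftarrow B$ be additive linear morphisms of display differential bundles with bases $M_A,M_C,M_B$. Suppose that
\[
E=A\x_CB\qquad\text{and}\qquad M=M_A\x_{M_C}M_B
\]
exist and are transverse. Then the induced map $q:E\to M$ is a display differential bundle for which the projections to $A$ and $B$ are additive and linear.
\end{lemma}

\begin{proof}
The map $q$ is display by [D.3]. By [D.1], an element of $T^nE$ is a pair of elements of $T^nA$ and $T^nB$ that agree in $T^nC$, and likewise for $T^nM$. Define the sum, zero and lift componentwise. The results agree in $C$ or $TC$ because the given morphisms are additive and linear. By functoriality and naturality, every map occurring in the monoid laws and in [DB.1]--[DB.3] acts componentwise, so these equations hold.

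For [DB.4], let $u\in TE$ lie over $m0$. Its components are uniquely of the form $[a_A,x_A]$ and $[a_B,x_B]$, with entries over the components of $m$. They agree in $TC$. By Lemma \ref{first}(ii) and the uniqueness of coordinates in $C$, the elements $a_A,a_B$ agree in $C$, and so do $x_A,x_B$. These pairs are the unique $a,x\in E$ over $m$ with $u=[a,x]$.
\end{proof}

\begin{corollary}\label{constructions}
Let $E$ and $F$ be display differential bundles over $M$. The following are display differential bundles, with additive linear projections:
\begin{enumerate}[(i)]
\item the Whitney sum $E\x F$;
\item the pullback $h^*E$ along any map $h:N\to M$;
\item $T_n(q):T_nE\to T_nM$, for each $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{pullback} to $E\to1_M\leftarrow F$, to $1_N\to1_M\leftarrow E$, and inductively to $T_nE\to E\leftarrow TE$. The morphisms are additive and linear by Example \ref{linearmaps}, naturality of $0$ at $h$, and Lemma \ref{Tbundle}. The pullbacks are transverse by [D.2] in the first two cases and by [D.1] in the third.
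\end{proof}

\section{The fibration of display differential bundles}\label{fibrations}

\subsection{Tangent fibrations}

\begin{definition}
A \textbf{tangent fibration} is a fibration $P:\mathbb E\to\X$ between tangent categories such that $P$ strictly preserves the tangent structure and the tangent functor of $\mathbb E$ preserves Cartesian maps.

The \textbf{vertical tangent structure} on the fibre over $M$ consists of the following data. For each object $E$ take a Cartesian map $\mu_E:VE\to TE$ over $0_M$, and put $\nu_E=\mu_{VE}T(\mu_E)$, which is again Cartesian. Then $V(f)$ and $\bar p,\bar0,\bar\tp,\bar\ell,\bar c$ are the unique maps of the fibre satisfying \eqref{munatural} and \eqref{restrict}.

The tangent fibration is \textbf{differential} if these data make every fibre a Cartesian tangent category with coherent differential structure.
\end{definition}

These are Definitions 5.2 and 5.10 of \cite{CC18}, with the construction in Theorem 5.3 of that paper written as equations. That theorem says that the data always form a tangent structure. In our case this will come from Theorem \ref{coherent}.

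\subsection{The main theorem}

Let $\DB$ be the category of display differential bundles and all their morphisms, linear or not. Let $P$ send a bundle to its base.

\begin{theorem}[Cockett--Cruttwell]\label{main}
Let $\X$ be a display tangent category. Then $P:\DB\to\X$ is a differential tangent fibration. Each fibre is a Cartesian differential category, and its vertical tangent functor is $f\mapsto\pair{D[f],\pi_1f}$.
\end{theorem}

\begin{proof}
The forgetful functor from $\DB$ to the arrow category of $\X$ is full and faithful, so it reflects equations and limits. The arrow category is a tangent category, with all structure and all required pullbacks formed pointwise. Lemma \ref{Tbundle} and Corollary \ref{constructions}(iii) lift the objects $T(q)$ and $T_n(q)$ to $\DB$, so the whole tangent structure lifts. By construction $P$ preserves it strictly, together with its pullbacks.

A morphism whose square is a pullback is Cartesian for $P$. By Corollary \ref{constructions}(ii), $P$ is therefore a fibration. Since Cartesian lifts are unique up to isomorphism, the Cartesian maps are exactly the pullback squares. These are preserved by $T$, by [D.1] and [D.2]. Hence $P$ is a tangent fibration.

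By Corollary \ref{constructions}(i), the fibre over $M$ is a category $\A$ as in Section \ref{structure}. Axiom [DB.4] says that $(\mu,0_M):E\x E\to TE$ is Cartesian. Equations \eqref{munatural} and \eqref{restrict} thus identify the vertical tangent structure with the structure built in that section. Theorems \ref{coherent} and \ref{cdc} finish the proof.
\end{proof}

\begin{remark}
The structure obtained is the one in \cite{CC18}. There the lift of an object in the fibre is the factorization of $\lambda$ through the vertical bundle, and indeed $\bar\lambda\mu=\lambda$. The vertical bundle there is $0_M^*(TE)$, so we should also compare its sum, zero and lift with those of $E\x E$. The morphism $\mu:E\x E\to TE$ is additive because $\lambda$ and $0$ are. It is linear by Proposition \ref{second}:
\[
(a,b)\lambda_{E\x E}T(\mu)=[a,b,o,o]=[a,o,b,o]c=[a,b]T(\lambda)c .
\]
The projection $\iota:0_M^*(TE)\to TE$ is also additive and linear, and $\iota$ and $T(\iota)$ are monic. So the canonical isomorphism $E\x E\cong0_M^*(TE)$ preserves sum, zero and lift, and the theorem holds for either choice of vertical bundle.
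\end{remark}

\begin{thebibliography}{99}

\bibitem{BBC} K. Bauer, M. Burke and M. Ching, \emph{Tangent $\infty$-categories and Goodwillie calculus}, arXiv:2101.07819.

\bibitem{BCS} R.F. Blute, J.R.B. Cockett and R.A.G. Seely, \emph{Cartesian differential categories}, Theory Appl. Categ. 22 (2009), 622--672.

\bibitem{ching} M. Ching, \emph{A characterization of differential bundles in tangent categories}, arXiv:2407.06515.

\bibitem{CC14} J.R.B. Cockett and G.S.H. Cruttwell, \emph{Differential structure, tangent structure, and SDG}, Appl. Categ. Structures 22 (2014), 331--417.

\bibitem{CC18} J.R.B. Cockett and G.S.H. Cruttwell, \emph{Differential bundles and fibrations for tangent categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 59 (2018), 10--92; arXiv:1606.08379.

\bibitem{CL} G. Cruttwell and M. Lanfranchi, \emph{Pullbacks in tangent categories and tangent display maps}, arXiv:2502.20699.

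\bibitem{EW} T. Ehrhard and A. Walch, \emph{Cartesian coherent differential categories}, arXiv:2303.06952.

\bibitem{kock} A. Kock, \emph{Synthetic Differential Geometry}, 2nd ed., Cambridge University Press, 2006.

\bibitem{L23} M. Lanfranchi, \emph{The Grothendieck construction in the context of tangent categories}, arXiv:2311.14643.

\bibitem{L26} M. Lanfranchi, \emph{The formal theory of tangentads, Part II}, arXiv:2601.15534.

\bibitem{lemay} J.-S. Lemay, \emph{A tangent category alternative to the Fa\`a di Bruno construction}, arXiv:1805.01774.

\bibitem{leung} P. Leung, \emph{Classifying tangent structures using Weil algebras}, Theory Appl. Categ. 32 (2017), 286--337.

\bibitem{LW} R.B.B. Lucyshyn-Wright, \emph{On the geometric notion of connection and its expression in tangent categories}, arXiv:1705.10857.

\bibitem{macadam} B. MacAdam, \emph{Vector bundles and differential bundles in the category of smooth manifolds}, arXiv:2007.11708.

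\bibitem{rosicky} J. Rosick\'y, \emph{Abstract tangent functors}, Diagrammes 12 (1984), JR1--JR11.

\bibitem{schwarz} F. Schwarz, \emph{Differential bundles as functors from free modules}, arXiv:2512.21147.

\end{thebibliography}

\end{document}
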